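# The Complexity of Implication and Default Reasoning in Finite-Valued Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyersdorff, Meier, Thomas and Vollmer studied the complexity of implication and default reasoning for every set of Boolean connectives. Their method is a case analysis along Post's lattice, which has no counterpart for three or more truth values. We give a classification for arbitrary finite sets of connectives on arbitrary finite sets of truth values. The basic problem is whether a set of premises implies the disjunction of $k$ given formulae. For every $n$-valued logic, this problem is either in P for all $k$, or coNP-complete for all $k\ge n2^n$. A decidable algebraic criterion separates the two cases. If the logic can express a disjunction or a negation, the dichotomy holds already for $k=1$. From it we derive a complete classification of extension existence, credulous reasoning and skeptical reasoning for defaults whose prerequisites are such disjunctions.

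**Keywords:** computational complexity, default logic, many-valued logic, constraint satisfaction

## 1 Introduction

Reiter's default logic [Rei80] adds to a base logic rules that may be used as long as nothing known contradicts them. The sets of beliefs supported by such rules are called *extensions*. Gottlob [Got92] determined the complexity of three questions about a propositional default theory:

1. Does it have an extension?
2. Does a given query hold in some extension (*credulous reasoning*)?
3. Does a given query hold in all extensions (*skeptical reasoning*)?

The first two are $\Sigma_2^p$-complete and the third is $\Pi_2^p$-complete.

Many restrictions have been examined in the search for easier cases, for instance in [KS91, CHS07]. Following Lewis [Lew79], Beyersdorff, Meier, Thomas and Vollmer [BMTV12] restricted the connectives. They traced the complexity to two sources: the choice of an extension, and the implication problem of the base logic, which they classified in [BMTV09]. The same method has been applied to many other formalisms; see [BCGM26]. It rests on Post's description of all Boolean clones [Pos41]. It therefore yields a list of easy cases and no general reason for them. It also stops at two truth values, since on three values there are continuum many clones [JM59].

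This paper determines which connectives make reasoning hard over any finite set of truth values. Such a logic need not have a disjunction, so we use the multiple-conclusion form of implication [SS78]: do the premises imply that at least one of $k$ conclusions is true? We define a decidable property of a logic, called *tameness*, and prove the following.

- For a tame logic, implication is in P for every fixed $k$. For every other $n$-valued logic it is coNP-complete for all $k\ge n2^n$ (Theorem 3.2).
- Tameness and two elementary properties concerning satisfiability determine the complexity of Gottlob's three problems, where prerequisites and queries are disjunctions of $k\ge n2^n$ formulae (Theorem 5.1).

For logics with a disjunction, both results hold with $k=1$, and so apply to Reiter's formalism as it stands. This covers every fragment or expansion of a finite Łukasiewicz, Gödel, Kleene or Belnap–Dunn logic that retains $\vee$. For the remaining logics that are not tame, we do not settle the small values of $k$.

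The implication dichotomy contains the dichotomy of Bulatov [Bul17] and Zhuk [Zhu20] for constraint satisfaction problems (CSPs). To see this, add values $\top,\bot$ to a core structure, designate $\top$, and turn each relation into a connective that returns $\top$ on its tuples and $\bot$ elsewhere. We use their theorem, but two obstacles remain. Formulae can be arbitrarily long, so they define infinitely many relations. More seriously, a countermodel must falsify the conclusions, and the operations that make the premises tractable need not preserve falsity. A long conclusion acts as a global constraint, and even one global constraint can affect complexity in irregular ways [BGG19]. For a single equation between many-valued circuits there is evidence against any dichotomy [IKK20].

Our main structural result overcomes both obstacles. In a tame logic, the assignments falsifying a formula are a union of polynomially many relations, all preserved by one cyclic operation (Proposition 3.9).

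Section 2 collects the results on CSPs that we need. Section 3 classifies the implication problem. Section 4 defines default logic over a finite-valued logic, and Section 5 classifies its reasoning problems. Section 6 discusses related work and the remaining open case.

## 2 Preliminaries

Hardness refers to polynomial-time many-one reductions. DP is the class of intersections of a language in NP with one in coNP.

An operation $f\colon A^p\to A$ *preserves* a relation if the relation is closed under coordinatewise application of $f$. It is *idempotent* if $f(c,\dots,c)=c$ for all $c$, and *cyclic* if $p\ge2$ and $f(c_1,\dots,c_p)=f(c_2,\dots,c_p,c_1)$ for all arguments. A *pp-definition* uses conjunction, equality and existential quantification.

**Theorem 2.1.** *Let $\mathcal R$ be a finite set of relations on a finite set $A$.*

1. *([Bul17, Zhu20]) If a cyclic operation preserves $\mathcal R$, then $\mathrm{CSP}(\mathcal R)$ is in P.*
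2. *([BJ01, BJK05, BK12]) Let $p>|A|$ be prime, and suppose that no idempotent cyclic $p$-ary operation preserves $\mathcal R$. Then there are $D\subseteq A$ and a surjection $h\colon D\to\{0,1\}$ such that, for every Boolean relation $R$, the preimage $h^{-1}(R)$ is pp-definable from $\mathcal R$ and the singletons $\{c\}$, $c\in A$.*

We also need a structural theorem from Zhuk's proof. Given an idempotent cyclic $f$, fix a special weak near-unanimity operation composed from $f$, as in [Zhu24]. In the following definitions, the domains $L_x$ and the constraints of an instance are invariant under this operation. Every relation preserved by $f$ is invariant under it.

A *path* is a sequence $x_1,C_1,x_2,\dots,C_{l-1},x_l$ in which the constraint $C_i$ contains the variables $x_i$ and $x_{i+1}$. It *connects* $c_1$ with $c_l$ if there are values $c_2,\dots,c_{l-1}$ such that each $(c_i,c_{i+1})$ lies in the corresponding projection of $C_i$. An instance is

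- *cycle-consistent* if every constraint projects onto the domain of each of its variables, and every path from $x$ to $x$ connects each $c\in L_x$ with itself;
- *linked* if, for every $x$, any two values in $L_x$ are connected by some path from $x$ to $x$;
- *fragmented* if its variables split into two nonempty parts that no constraint joins;
- *irreducible* if every instance made of projections of its constraints is fragmented, or is linked, or has a solution with $x=c$ for each of its variables $x$ and each $c\in L_x$;
- *crucial* if it has no solution, no constraint has a dummy variable, and replacing any one constraint by all strictly weaker constraints creates a solution.

An instance without solutions can be made crucial by repeatedly weakening constraints. Each resulting constraint is implied by one original constraint.

A relation $R$ has the *parallelogram property* if, for every partition of its coordinates into two parts, $(y,z),(y',z),(y,z')\in R$ implies $(y',z')\in R$.

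**Theorem 2.2** ([Zhu24, Theorem 41], applied to the trivial reduction). *Every constraint of a crucial, cycle-consistent and irreducible instance has the parallelogram property.*

## 3 Finite-Valued Logics and the Complexity of the Implication Problem

An *$n$-valued logic* is a triple $\mathbf M=(A,B,F)$. Here $A$ is a set of $n$ truth values, $B$ is a finite set of operations on $A$, and $F\subseteq A$ is the set of *designated* values. To exclude trivial cases we assume $\emptyset\ne F\ne A$. Formulae are built from variables with the connectives in $B$; no constants are assumed.

A valuation *satisfies* a formula if it gives it a value in $F$. We write $\Gamma\models\Delta$ if every valuation satisfying all members of $\Gamma$ satisfies some member of $\Delta$. The problem $\mathrm{IMP}_k(\mathbf M)$ is to decide $\Gamma\models\Delta$ for finite sets with $|\Delta|\le k$.

A *disjunction* is a formula $\varphi(x,y)$ that is designated exactly when $x$ or $y$ is. A *negation* is a formula $\varphi(x)$ that is designated exactly when $x$ is not.

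**The order on truth values.** A *translation* is a composition of maps $x\mapsto g(c_1,\dots,x,\dots,c_r)$ with $g\in B$ and $c_i\in A$. The identity counts as a translation. Put
$$c\le d\iff\text{every translation }\alpha\text{ with }\alpha(c)\in F\text{ has }\alpha(d)\in F .$$
This is the syntactic order known from automata theory [Pin95]. All connectives are monotone for $\le$, and $F$ is upward closed. Identifying $c$ and $d$ whenever $c\le d\le c$ is therefore compatible with $B$ and $F$, and does not change $\models$. From now on we assume that $\le$ is a partial order. Translations are compared pointwise.

A *test* is a set $N=\alpha^{-1}(A\setminus F)$ for a translation $\alpha$. Tests are downward closed, and the preimage of a test under a translation is a test.

A *position* is a pair $(N,q)$ consisting of a test $N$ and a value $q\in N$. For positions we write
$$(N,q)\to(N',q')\iff N'=\gamma^{-1}(N)\text{ and }\gamma(q')\ge q\text{ for some translation }\gamma .$$
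This relation is reflexive and transitive. The *rank* of a position is the number of positions reachable from it. Along an arrow the rank cannot increase, and it stays the same only if there is also an arrow back. The position $(N,q)$ is *tight* if there is no $N'\subsetneq N$ with $(N,q)\to(N',q)$.

**Tameness.** A *term* is a formula in which no variable is repeated and in which elements of $A$ may occur as constants. A *context* is a term with one leaf replaced by a hole $\Box$. Under an assignment $b$, a term $s$ has a value $s(b)\in A$, and a context $u$ has a translation $u(b)$ as its value. We use two kinds of relations.

- A *premise relation* has the form $\{b: s(b)\in F\}$ for a term $s$.
- A *loop relation at* a tight position $(N,q)$ has the form
$$\{b:\ u(b)\ge\lambda\ \text{ and }\ u(b)(q)\in N\},$$
where $u$ is a context and $\lambda$ is a translation with $\lambda^{-1}(N)=N$ and $\lambda(q)\ge q$.

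For a term or context $u$ and a possible value $w$, write $[u\ge w]$ for $\{b:u(b)\ge w\}$. By the definition of $\le$, this is an intersection of finitely many premise relations.

**Definition 3.1.** Let $p$ be the least prime greater than $|A|$. The logic $\mathbf M$ is *tame* if some idempotent cyclic $p$-ary operation on $A$ preserves all premise relations and all loop relations.

For example, consider the Boolean connectives $\wedge,\vee$. The maximum operation preserves all premise relations. At the position $(\{0\},0)$, however, the context $\Box\vee(x\wedge y\wedge z)$ and $\lambda=\mathrm{id}$ give the loop relation $\neg(x\wedge y\wedge z)$. No idempotent cyclic operation preserves both this relation and $x\vee y$, so the logic is not tame.

**Theorem 3.2.** *Let $\mathbf M$ be an $n$-valued logic.*

1. *If $\mathbf M$ is tame, then $\mathrm{IMP}_k(\mathbf M)$ is in P for every $k$.*
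2. *Otherwise, $\mathrm{IMP}_k(\mathbf M)$ is coNP-complete for every $k\ge n2^n$. If $\mathbf M$ has a disjunction or a negation, this holds for every $k\ge1$.*

*It is decidable whether a given logic is tame.*

We prove the lower bound first, and then develop the algorithm.

### 3.1 The Lower Bound

One conclusion can enforce any number of loop relations at the same position.

**Lemma 3.3.** *Let $(N,q)$ be tight. For $1\le i\le l$, let $\mu_i\ge\lambda_i$ be translations with $\lambda_i^{-1}(N)=N$ and $\lambda_i(q)\ge q$. Then $\mu_l\cdots\mu_1(q)\in N$ if and only if $\mu_i(q)\in N$ for all $i$.*

*Proof.* Since $N$ is downward closed, $\mu_i^{-1}(N)\subseteq\lambda_i^{-1}(N)=N$. Moreover, $\mu_i(q)\ge q$.

If $\mu_i(q)\in N$, then $(N,q)\to(\mu_i^{-1}(N),q)$, and tightness gives $\mu_i^{-1}(N)=N$. This proves the "if" direction.

Suppose instead that $\mu_i(q)\notin N$ for some $i$. As $\mu_{i-1}\cdots\mu_1(q)\ge q$, also $\mu_i\cdots\mu_1(q)\notin N$. The remaining maps send the complement of $N$ into itself. ∎

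We state the lower bound in the form needed in Section 5.

**Proposition 3.4.** *Suppose that $\mathbf M$ is not tame. Given a Boolean 3-CNF $\psi$ and some of its variables $x_1,\dots,x_m$, one can compute in polynomial time sets of formulae $\Gamma$, $\Delta$ and $\Gamma_i^0,\Gamma_i^1$ for $1\le i\le m$, with $|\Delta|\le n2^n$, such that the following holds. For every $\sigma\in\{0,1\}^m$, the set $\Gamma_\sigma=\Gamma\cup\bigcup_i\Gamma_i^{\sigma_i}$ is satisfiable, and $\Gamma_\sigma\models\Delta$ if and only if $\psi$ has no model extending $\sigma$.*

*Proof.* For each idempotent cyclic $p$-ary operation, choose a premise or loop relation that it does not preserve. Apply Theorem 2.1(2) to this finite set of relations, obtaining $h\colon D\to\{0,1\}$. Choose $c$ maximal and $d$ minimal in $D$. By symmetry we may assume $h(d)=0$.

*A CSP instance.* Take new variables $e$ and $y_i^\varepsilon$, and consider the Boolean constraints
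$$e\vee C\quad(C\text{ a clause of }\psi),\qquad (y_i^\varepsilon=h(c))\to(x_i=\varepsilon)\quad(1\le i\le m,\ \varepsilon\in\{0,1\}).$$
Replace each constraint by a pp-definition of its preimage under $h$. In all solutions of the resulting instance $I$, the variables $e$ and $y_i^\varepsilon$ take values in $D$. For every $\sigma$:

- (a) $I$ has a solution with $y_i^{\sigma_i}=c$ for all $i$, obtained by taking $h(e)=1$.
- (b) $I$ has such a solution with $e=d$ if and only if $\psi$ has a model extending $\sigma$.

Eliminate equalities and singleton constraints by substitution. By (a), this causes no clash.

*Formulae with constants.* Let $\Gamma$ express the premise relations of $I$ and the conditions $u\ge\lambda$ of its loop relations. Let $\Gamma_i^\varepsilon$ express $y_i^\varepsilon\ge c$.

For each tight position $(N,q)$, write $N=\alpha^{-1}(A\setminus F)$. Nest the contexts of all loop constraints at $(N,q)$, put $q$ into the innermost hole, and apply $\alpha$. Add the resulting formula to $\Delta$. By Lemma 3.3, a model of $\Gamma$ falsifies this formula exactly when it satisfies those loop constraints.

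Finally, for each $c'\not\le d$, choose a translation $\alpha$ with $\alpha(c')\in F$ and $\alpha(d)\notin F$, and add $\alpha(e)$ to $\Delta$. These formulae are all falsified exactly when $e\le d$.

By the choice of $c$ and $d$, the countermodels to $\Gamma_\sigma\models\Delta$ are exactly the solutions in (b). By (a), $\Gamma_\sigma$ is satisfiable.

*Removing the constants.* Replace each constant $a\in A$ by a variable $z_a$, and let $\iota$ be the valuation $z_a\mapsto a$. Up to equality of the functions they define, only finitely many formulae in the variables $z_a$ are satisfied by $\iota$. Add representatives of them to $\Gamma$.

For each unordered pair of distinct values, name them $a,a'$ so that some translation $\alpha$ has $\alpha(a)\in F$ and $\alpha(a')\notin F$. Add $\alpha(z_{a'})$ to $\Delta$, again with variables in place of constants. Old models and countermodels extend by $\iota$ to new ones.

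Conversely, let $\nu$ be a new countermodel and put $\pi(a)=\nu(z_a)$. Since $\nu$ satisfies $\alpha(z_a)$ and falsifies $\alpha(z_{a'})$, the map $\pi$ is a permutation.

If a valuation $\mu$ satisfies a formula, then so does $\pi\circ\mu$. Indeed, substituting $z_{\mu(x)}$ for each variable $x$ gives a formula satisfied by $\iota$, and hence by $\nu$. Because $\pi^{-1}$ is a power of $\pi$, the converse holds too. Thus $\pi^{-1}\circ\nu$ is a countermodel that extends $\iota$, and so gives an old countermodel.

In total we used at most $n2^{n-1}+(n-1)+\binom n2\le n2^n$ conclusions. ∎

### 3.2 Relations Given by Automata

For the next two subsections, fix an operation $f$ witnessing that $\mathbf M$ is tame. A relation is *closed* if $f$ preserves it. Intersections and projections of closed relations are closed. Since $f$ is idempotent, so are singletons, and so are the *sections* obtained by fixing some coordinates.

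Let $t$ be a term with variable set $X$, and let $X_v$ be the set of variables below a node $v$. An *automaton on $t$* has a finite set of states and a set of transitions at each node. At a variable, a transition is a pair $(c,\kappa)$ of a truth value and a state. At any other node, with $r\ge0$ children, it is a tuple $(\kappa_1,\dots,\kappa_r,\kappa)$ of states of the children and of the node.

Runs go from the leaves to the root. The automaton accepts those $b\in A^X$ that reach some state at the root. It is *deterministic* if no two transitions at a node differ only in their last entry. Its *width* is the largest number of states at a node.

"Bounded width" always refers to a bound independent of $t$. For bounded width, intersections, projections and emptiness can be computed in polynomial time. Premise relations, loop relations and the relations $[u\ge w]$ have bounded width, as the automaton need only compute values.

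**Lemma 3.5.** *Satisfiability is in P for conjunctions of closed relations that are given by automata of bounded width and applied to arbitrary tuples of variables.*

*Proof.* By the subset construction, assume that each automaton is deterministic and complete, with a fixed state set $S$ and a set of accepting states at the root. Write $\delta_v$ for its transition function at $v$, and $h_v(b)$ for the state reached by $b\in A^{X_v}$.

For each node $v$ of each conjunct, introduce a variable $U_v$ ranging over subsets of $S$. Impose the following constraints:

- $h_v(x)\in U_v$, if $v$ is a leaf to which the variable $x$ is applied;
- $\delta_v(U_{v_1}\times\dots\times U_{v_r})\subseteq U_v$, at any other node $v$ with children $v_1,\dots,v_r$;
- at the root, $U_v$ contains only accepting states.

A solution of the conjunction extends to these constraints by singletons. Conversely, the constraints force $h_v(b)\in U_v$ at every node, so $b$ is accepted.

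Equip $U_v$ with the cyclic operation
$$f_v(U^1,\dots,U^p)=\{h_v(f(b^1,\dots,b^p)) : b^i\in A^{X_v},\ h_v(b^i)\in U^i\text{ for all }i\}.$$
It can be read off from the set of all tuples $(h_v(b^1),\dots,h_v(b^p),h_v(f(b^1,\dots,b^p)))$, and these sets can be computed bottom-up.

The operations $f$ and $f_v$ preserve all the constraints. At leaves this is immediate. At the root it holds because the relation is closed. At any other node, the witnesses $b^i$ for different children concern disjoint sets of variables, so they combine to witnesses for the parent.

We now have constraints of bounded arity over finitely many possible sorts: $(A,f)$, and the pairs $(2^S,g)$ with $g$ a cyclic $p$-ary operation. Let all variables range over the product of these sorts, each using only its own coordinate. Theorem 2.1(1) applies to this product. ∎

A *cell* is a deterministic automaton with one state at the root such that, for every node $v$ and state $\kappa$, the assignments to $X_v$ reaching $\kappa$ form a closed relation. We identify a cell with the relation it accepts. A *box* is a product $L=\prod_{x\in X}L_x$ of closed sets. Boxes are cells, and the intersection of two cells is a cell.

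The next proof merges states in the manner of Stallings' foldings [Sta83].

**Lemma 3.6.** *Given a nonempty closed relation $P$ of bounded width, one can compute in polynomial time cells of bounded width with the following properties. Each cell is disjoint from $P$. For every $R\supseteq P$ with the parallelogram property, the cells cover $A^X\setminus R$.*

*Proof.* Call a relation *rectangular* if it satisfies the parallelogram condition for each partition $(X_v,X\setminus X_v)$.

Delete from the automaton all states and transitions that lie on no accepting run, and merge all states at the root. Then apply the following rule as long as possible: if two transitions at a node agree in all entries but one, and that entry is a state, merge the two states in it. The result $\mathcal A$ is deterministic and accepts some relation $\bar P\supseteq P$.

*Every rectangular $R\supseteq P$ contains $\bar P$.* Call two assignments to $X_v$ *alike* if they have a common completion to a tuple of $R$. By rectangularity, they then have the same completions. Assignments reaching the same state of the trimmed automaton are alike, so each state determines a class of alike assignments.

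In a transition, the classes of the children determine the class of the parent, because replacing a part by an alike part does not change the completions. At a variable, the truth value determines the class.

Also, the classes of the parent and of all children but one determine the class of the remaining child. To see this, let $y,y'$ realize two such transitions, and let $z$ complete both. Then $z$, together with the other parts of $y$, completes the remaining part of $y$ and that of $y'$.

Hence only states with the same class are merged. By induction on the node, every assignment reaching a state of $\mathcal A$ lies in the class of that state. At the root this gives $\bar P\subseteq R$.

*The relation $\bar P$ is rectangular.* Let $(y,z)\in\bar P$, where $y$ reaches $\kappa$ at $v$. If $y'$ also reaches $\kappa$, then $(y',z)\in\bar P$. Conversely, if $(y',z)\in\bar P$, the merging rule shows that the two runs agree at each node on the way from the root down to $v$. Thus the assignments reaching $\kappa$ are exactly the section of $\bar P$ at $z$. This proves rectangularity. It also shows that the assignments reaching any given state form a section of $\bar P$.

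*The relation $\bar P$ is closed.* For $b^2,\dots,b^p\in P$, the set $\{b:f(b,b^2,\dots,b^p)\in\bar P\}$ is rectangular and contains $P$. It therefore contains $\bar P$. Repeating this argument for the other arguments of $f$ proves the claim. In particular, the assignments reaching any state of $\mathcal A$ form a closed relation.

If $b\notin\bar P$, the run of $\mathcal A$ on $b$ stops at some node. So we output a cell $\{b:b_x=c\}$ for every variable $x$ and value $c$ without a transition. For every other node and every tuple of states of its children without a transition, we output the cell of all assignments reaching that tuple. These cells cover exactly $A^X\setminus\bar P$. ∎

We can now separate two disjoint closed relations. The consistency checks below are modelled on Zhuk's algorithm. Parallelogram closures also occur in its version for infinite languages [Zhu18].

**Lemma 3.7.** *Given disjoint closed relations $P,Q\subseteq A^X$ of bounded width, one can compute in polynomial time cells of bounded width that cover $A^X$, each of which is disjoint from $P$ or from $Q$.*

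*Proof.* We prove a more general statement by induction on $d\le|A|$. Let $L$ be a box and $Y\subseteq X$, with $|L_y|\le d$ for all $y\in Y$. Suppose that the closed relations $P,Q$ depend only on $Y$ and that $P\cap Q\cap L=\emptyset$. We cover $L$ by cells contained in $L$, each disjoint from $P$ or from $Q$.

If $L$ is empty, there is nothing to do. If $L$ is nonempty and $Y=\emptyset$, then $P$ or $Q$ is empty, and we output $L$. This includes the case $d=0$.

*Pruning.* Call a product of sets $K$ *consistent* if both $P\cap K$ and $Q\cap K$ project onto $K_y$ for every $y\in Y$. While $L$ is not consistent, replace some $L_y$ by the intersection of the two projections onto $y$. For every removed value $c$, output the cell consisting of the tuples of the previous box with $y=c$.

The sets $L_y$ remain closed, and everything removed is covered. Every consistent product inside the initial box survives.

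*Probing.* For $x\in Y$ and $c\in L_x$, let $L^{x,c}$ be the result of restricting $L_x$ to $\{c\}$ and pruning. Put
$$Y_x=\{y\in Y: L^{x,c}_y\ne L_y\text{ for all }c\in L_x\}.$$
Let $P^{x,c}$ consist of the assignments that agree on $Y_x$ with a member of $P\cap L^{x,c}$, and define $Q^{x,c}$ likewise. These relations are closed and need no greater width than $P$ and $Q$. Call $c$ *viable for $x$* if $P^{x,c}\cap Q^{x,c}\neq\emptyset$.

The viable values form a closed set. Indeed, let $c_1,\dots,c_p$ be viable and let $c=f(c_1,\dots,c_p)$. The coordinatewise image $f(L^{x,c_1},\dots,L^{x,c_p})$ is consistent, so it lies in $L^{x,c}$. Applying $f$ to the witnesses shows that $c$ is viable.

Suppose that some values are not viable for $x$. For each such $c$, we cover the tuples of $L$ with $x=c$ by two groups of cells:

- the cells produced while pruning to $L^{x,c}$;
- the cells obtained by induction from $P^{x,c}$, $Q^{x,c}$, $L^{x,c}$ and $Y_x$.

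The induction applies because $|L^{x,c}_y|\le d-1$ for $y\in Y_x$. A cell inside $L^{x,c}$ that misses $P^{x,c}$ also misses $P$, and likewise for $Q$.

We then restrict $L_x$ to the viable values, prune, and repeat. There are at most $|A||X|$ rounds, and the recursion has depth at most $|A|$. So this takes polynomial time.

*The final box.* Suppose that $L$ is now nonempty and consistent, and that all values are viable. Consider the instance with domains $L_y$, $y\in Y$, and two constraints: the projections of $P\cap L$ and $Q\cap L$ onto $Y$. It has no solution. Weaken it to a crucial instance $J$.

Each constraint of $J$, and each projection of one, is implied by $P\cap L$ or by $Q\cap L$. Such constraints project onto the domains of their variables. Since $L^{x,c}$ is consistent, we can follow any path of such constraints while staying inside $L^{x,c}$. Hence:
$$\text{every path from $y$ to $x$ connects each value in $L_y^{x,c}$ with $c$.}\tag{1}$$
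Taking $y=x$ shows that $J$ is cycle-consistent.

To prove irreducibility, let $J'$ consist of projections of constraints of $J$, and suppose that it is neither fragmented nor linked. Let $x,y$ be variables of $J'$ and let $c\in L_x$.

If $L_y^{x,c}=L_y$, then by (1) any two values of $y$ are connected in $J'$. Every value of every other variable is connected with some value of $y$, so $J'$ would be linked. Therefore all variables of $J'$ lie in $Y_x$. The viability of $c$ now gives a solution of $J'$ with $x=c$. Thus $J$ is irreducible.

By Theorem 2.2, all constraints of $J$ have the parallelogram property. Each $a\in L$ violates one of them. The tuples of $L$ that satisfy this constraint form a relation with the parallelogram property. It contains $P\cap L$ or $Q\cap L$, and it omits $a$. We finish by applying Lemma 3.6 to $P\cap L$ and to $Q\cap L$, and intersecting the resulting cells with $L$. ∎

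### 3.3 The Upper Bound

Fix a term $t$ with variable set $X$. A *region* of $t$ is either a subterm, or the context between a node $v$ and a node $v'$ below or equal to it, with the hole at $v'$. We regard relations on the variables of a region as relations on $X$.

Let $\mathcal S$ consist of the following relations:

- all $[u\ge w]$ for regions $u$;
- all loop relations whose context is a context region with a constant context inserted into its hole.

The second kind depends only on the translation computed by the constant context, so $\mathcal S$ has polynomial size. Let $\mathcal C$ be the family of cells that Lemma 3.7 produces for the disjoint pairs in $\mathcal S$.

Let $a\in A^X$, let $C\in\mathcal C$ contain $a$, and let $u$ be a region. Define $E(C,u,a)$ as the set of all $b\in A^X$ with the following property: replacing $a$ by $b$ on the variables of $u$ does not change the state of $C$ at the top node of $u$.

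This relation contains $a$. It is closed, because it is given by a section of a closed relation. It has bounded width, and it depends on $a$ only through the states at the top and at the hole of $u$. So there are only polynomially many such relations.

A value $w$ is *robust for $u$* (at $a$) if, for every $C\in\mathcal C$ containing $a$, some $b\in E(C,u,a)$ has $u(b)=w$. Three properties follow directly.

- **(R1)** The value $u(a)$ is robust.
- **(R2)** If a region is composed of smaller regions and connectives, then composing robust values of the parts gives a robust value of the whole. The replacements concern disjoint variables and preserve all states at the boundaries.
- **(R3)** If $w$ is robust for $u$, then every $C\in\mathcal C$ containing $a$ contains some $b$ with $u(b)=w$.

Let $\mathcal P_0$ consist of $\mathcal S$, the relation $A^X$, the relations $\{b:b_x=c\}$, and all relations $E(C,u,a)$. Obtain $\mathcal P_{j+1}$ from $\mathcal P_j$ by adding all pairwise intersections and the cells that Lemma 3.7 produces for disjoint pairs. For each fixed $j$, the family $\mathcal P_j$ consists of closed relations of bounded width and is computable from $t$ in polynomial time.

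**Lemma 3.8.** *Let $a\in\Pi\in\mathcal P_j$ and let $u$ be a region. There is $\Pi'\in\mathcal P_{j+3n^n}$ with $a\in\Pi'\subseteq\Pi$ such that the values of $u$ on $\Pi'$ are all robust and have a greatest element.*

*Proof.* If $u$ takes a value on $\Pi$ that is not robust, intersect $\Pi$ with a relation $E(C,u,a)$ on which this value does not occur.

If $u$ takes two distinct maximal values $w,w'$ on $\Pi$, then $\Pi\cap[u\ge w]$ and $\Pi\cap[u\ge w']$ are disjoint. By Lemma 3.7, some cell in $\mathcal P_{j+2}$ contains $a$ and misses one of them. Intersect $\Pi$ with this cell.

Each step keeps $a$, removes a value of $u$, and raises $j$ by at most three. There are at most $n^n$ possible values. ∎

**Proposition 3.9.** *There is a constant $j$, depending only on $\mathbf M$, such that for every term $t$ the set $\{a:t(a)\notin F\}$ is a union of members of $\mathcal P_j$.*

*Proof.* Fix $a$. We prove the following by induction on $\rho$, with a bound $j(\rho)$ independent of $t$ and $a$.

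> Let $s$ be the subterm at a node $v$, let $m=s(a)$, and let $(N,m)$ be a position of rank at most $\rho$. Then some $\Pi\in\mathcal P_{j(\rho)}$ contains $a$ and satisfies $s(b)\in N$ for all $b\in\Pi$.

The proposition is the case $s=t$ and $N=A\setminus F$. By passing to a smaller test, which does not increase the rank, we may assume that $(N,m)$ is tight.

*Choosing a region.* Let $v'$ be a node below or equal to $v$. Write $m'$ for its value under $a$, and $u$ for the context from $v$ to $v'$. Call $v'$ *good* if $u$ has a robust value $w$ such that

- $m\le w(m')\in N$, and
- $(w^{-1}(N),m')$ has the same rank as $(N,m)$.

The node $v$ is good, with $w$ the identity. Choose a good node $v'$ that has no good child, and fix its $m'$, $u$ and $w$. We claim that
$$y(m')\in N\quad\text{for every robust value $y$ of $u$.}\tag{2}$$

The two positions above have the same rank, so there is an arrow back from $(w^{-1}(N),m')$ to $(N,m)$. That is, some translation $\beta$ satisfies $\beta(m)\ge m'$ and $(w\beta)^{-1}(N)=N$. Put $\lambda=w\beta$. Then $\lambda(m)\ge w(m')\ge m$, so
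$$S=\{b: u(b)\beta\ge\lambda\text{ and }u(b)\beta(m)\in N\}$$
is a loop relation in $\mathcal S$. It contains every $b$ with $u(b)=w$.

Suppose that $y$ is robust and $y(m')\notin N$. If $u(b)\ge y$, then $u(b)\beta(m)\ge y(m')$, so $b\notin S$. Thus $S$ and $[u\ge y]$ are disjoint, and some $C\in\mathcal C$ contains $a$ and misses one of them. But by (R3), applied to $w$ and to $y$, the cell $C$ meets both. This proves (2).

By Lemma 3.8, there is a relation $\Pi_0\ni a$ on which $u$ has a greatest value $\hat w$, and this value is robust. We have $\hat w\ge u(a)$, and $\hat w(m')\in N$ by (2).

If $v'$ is a constant, take $\Pi=\Pi_0$. If it is a variable $x$, take $\Pi=\Pi_0\cap\{b:b_x=a_x\}$. In either case, $s(b)\le\hat w(m')\in N$ on $\Pi$.

*Descending to the children.* Otherwise the subterm at $v'$ is $g(s_1,\dots,s_r)$. Put $m_i=s_i(a)$. For $i=1,\dots,r$ in turn, we find a relation $\Pi_i\ni a$ on which $s_i$ has a greatest value $z_i\ge m_i$, such that $z_i$ is robust and
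$$\hat w\bigl(g(z_1,\dots,z_i,m_{i+1},\dots,m_r)\bigr)\in N.\tag{3}$$
For $i=0$, condition (3) says that $\hat w(m')\in N$.

Given $z_1,\dots,z_{i-1}$, consider the translation
$$w_i(x)=\hat w\bigl(g(z_1,\dots,z_{i-1},x,m_{i+1},\dots,m_r)\bigr).$$
By (R1) and (R2), it is a robust value of the context from $v$ to the $i$-th child of $v'$. Monotonicity gives $w_i(m_i)\ge m$, and (3) for $i-1$ gives $w_i(m_i)\in N$.

Since this child is not good, the position $(w_i^{-1}(N),m_i)$ has smaller rank than $(N,m)$. By induction, there is a relation containing $a$ on which $s_i$ takes values only in $w_i^{-1}(N)$. Lemma 3.8 shrinks it to a relation $\Pi_i$ with a robust greatest value $z_i$. Then $z_i\ge m_i$, and (3) holds for $i$.

On $\Pi=\Pi_0\cap\dots\cap\Pi_r$ we obtain
$$s(b)\le\hat w(g(z_1,\dots,z_r))\in N.$$
Since $N$ is downward closed, $s(b)\in N$. The arity $r$ is bounded, so $j(\rho)$ exceeds $j(\rho-1)$ by only a constant. ∎

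*Proof of Theorem 3.2.* Let $\mathbf M$ be tame. Each input formula arises from a term by identifying variables. Each premise therefore imposes a closed relation of bounded width.

For the term $t$ of each conclusion, compute $\mathcal P_j$ and keep the members on which $t$ is never designated. This can be tested with a product automaton. By Proposition 3.9, a countermodel exists if and only if we can choose one retained relation per conclusion so that these relations and the premises are jointly satisfiable. For fixed $k$ there are polynomially many choices, and Lemma 3.5 decides each of them.

The problem is always in coNP. If $\mathbf M$ is not tame, hardness is Proposition 3.4 with $m=0$. A disjunction merges a fixed number of conclusions into one, with a linear increase in size. A negation moves the conclusions to the premises, leaving a fresh variable as the only conclusion.

Finally, fix one of the finitely many candidates $f$. Since terms repeat no variable, the tuples
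$$\bigl(s(b^1),\dots,s(b^p),s(f(b^1,\dots,b^p))\bigr),$$
taken over all terms and assignments, are generated under $B$ by the tuples $(c_1,\dots,c_p,f(c_1,\dots,c_p))$. The corresponding tuples of translations for contexts are generated from these by applying connectives with one argument open, and composing. Both finite sets can be computed, and they determine whether $f$ preserves all premise and loop relations. ∎

## 4 Default Logic

Fix a logic $\mathbf M$ and $k\ge1$. A *default* is an expression $\frac{\Delta:\varphi}{\psi}$. Its *prerequisite* $\Delta$ is a nonempty set of at most $k$ formulae, read disjunctively. Its *justification* $\varphi$ and its *consequent* $\psi$ are formulae. We omit the braces around singletons. A *default theory* $\langle W,D\rangle$ consists of a finite set $W$ of formulae and a finite set $D$ of defaults.

We take Reiter's iterative description of extensions as the definition. Given a set $E$ of formulae, put $E_0=W$ and
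$$E_{i+1}=E_i\cup\Bigl\{\psi:\ \tfrac{\Delta:\varphi}{\psi}\in D,\ E_i\models\Delta,\text{ and }E\cup\{\varphi\}\text{ is satisfiable}\Bigr\}.$$
Then $E$ is an *extension* if it is the set of all formulae implied by $\bigcup_iE_i$. For two truth values and $k=1$, this is the setting of [BMTV12].

If $W$ is unsatisfiable, the set of all formulae is the only extension. If $W$ is satisfiable, so is every extension, since an unsatisfiable $E$ would block all defaults.

A *query* is a set $\Delta$ of at most $k$ formulae. It *holds* in $E$ if $E\models\Delta$. We consider three problems.

1. $\mathrm{EXT}_k(\mathbf M)$: does a given theory have an extension?
2. $\mathrm{CRED}_k(\mathbf M)$: does a given query hold in some extension of a given theory?
3. $\mathrm{SKEP}_k(\mathbf M)$: does a given query hold in every extension of a given theory?

A *conflict* is a finite unsatisfiable set of satisfiable formulae.

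**Lemma 4.1.** *If $\mathbf M$ has no conflict, then one constant valuation satisfies all satisfiable formulae. In particular, satisfiability of finite sets of formulae is in P.*

*Proof.* By compactness, some valuation satisfies all satisfiable formulae. It takes some value $c$ on infinitely many variables. Any satisfiable formula can be renamed to use only these variables, so it is satisfied by the constant valuation $c$. ∎

## 5 The Complexity of Default Reasoning

Conflicts create a choice between extensions, and unsatisfiable formulae can destroy an extension. Together with tameness, these two properties decide the complexity of all three problems.

**Theorem 5.1.** *Let $\mathbf M$ be an $n$-valued logic. Suppose that $k\ge n2^n$, or that $k\ge1$ and $\mathbf M$ has a disjunction. Then the complexity of default reasoning is as follows. Every entry other than "in P" and "trivial" denotes completeness.*

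| Satisfiability in $\mathbf M$ | Tame | $\mathrm{EXT}_k$ | $\mathrm{CRED}_k$ | $\mathrm{SKEP}_k$ |
|---|---|---|---|---|
| some conflict | no | $\Sigma_2^p$ | $\Sigma_2^p$ | $\Pi_2^p$ |
| some conflict | yes | NP | NP | coNP |
| no conflict, some formula unsatisfiable | no | NP | DP | coNP |
| no conflict, some formula unsatisfiable | yes | in P | in P | in P |
| no conflict, all formulae satisfiable | no | trivial | coNP | coNP |
| no conflict, all formulae satisfiable | yes | trivial | in P | in P |

We treat upper and lower bounds in two propositions.

**Proposition 5.2.** *The upper bounds of Theorem 5.1 hold for every $k\ge1$.*

*Proof.* An extension is determined by the set of defaults applied in its construction. We can guess this set, and then verify it and evaluate the query with polynomially many calls to $\mathrm{IMP}_k(\mathbf M)$. With Theorem 3.2, this gives the first two rows.

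Now suppose that there is no conflict. By Lemma 4.1, we can recognize the trivial case of an unsatisfiable $W$, and delete all defaults with an unsatisfiable justification. Every remaining justification is consistent with every satisfiable set.

Call $G\subseteq D$ *saturated* if it contains every default whose prerequisite follows from $W$ and the consequents of $G$. There is a least saturated set $G^*$. The only possible extension is generated by $W$ and the consequents of $G^*$. It is an extension exactly when all these consequents are satisfiable. If all formulae are satisfiable, it therefore always is one. If $\mathbf M$ is tame, $G^*$ is computable in polynomial time.

In general, saturation of a set $G$ has a short certificate: a countermodel for the prerequisite of each default outside $G$. An extension exists exactly when some saturated set has only satisfiable consequents. Hence $\mathrm{EXT}_k$ is in NP.

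A query fails in the extension exactly when some such set, together with $W$, also has a countermodel to the query. Hence $\mathrm{SKEP}_k$ is in coNP. Finally, since there is at most one extension, $\mathrm{CRED}_k$ is the conjunction of $\mathrm{EXT}_k$ and $\mathrm{SKEP}_k$. ∎

**Proposition 5.3.** *The lower bounds of Theorem 5.1 hold.*

*Proof.* If $\mathbf M$ has a disjunction, we merge the set $\Delta$ from Proposition 3.4 into one formula. So in all cases $\Delta$ is a legal prerequisite and query. Let $t$ be a fresh variable. We use repeatedly that satisfiable formulae on separate variables do not affect implication or consistency.

*No conflict, not tame.* By Proposition 3.4 with $m=0$, deciding $\Gamma\models\Delta$ is coNP-hard for satisfiable $\Gamma$. The theory $\langle\Gamma,\emptyset\rangle$ with query $\Delta$ transfers this hardness to $\mathrm{CRED}_k$ and $\mathrm{SKEP}_k$.

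If $\bot$ is an unsatisfiable formula, then $\langle\Gamma,\{\frac{\Delta:t}{\bot}\}\rangle$ has an extension exactly when $\Gamma\not\models\Delta$. So $\mathrm{EXT}_k$ is NP-hard. Add the premises $\Gamma'$ of a second instance on separate variables, and ask its query $\Delta'$. The credulous answer is positive exactly when $\Gamma\not\models\Delta$ and $\Gamma'\models\Delta'$. This proves DP-hardness.

*Gadgets from a conflict.* Choose an inclusion-minimal conflict. It has at least two members. A *switch* is a copy of it on fresh variables, with two members named $\varphi^0,\varphi^1$ and all other members placed in $W$. We also place $t$ in $W$. Switches are used in two ways.

- A *choice* has the defaults $\frac{t:\varphi^0}{\varphi^0}$ and $\frac{t:\varphi^1}{\varphi^1}$. A satisfiable extension contains exactly one of $\varphi^0$ and $\varphi^1$.
- A *guard* has the default $\frac{t:\varphi^0}{\varphi^1}$. This default cannot be applied in an extension, since its consequent contradicts its justification. It is blocked exactly when another default supplies $\varphi^1$. In that case we say that the guard is *released*.

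*Conflict, tame.* Given a 3-CNF, take a choice $(\varphi_i^0,\varphi_i^1)$ for each variable $x_i$ and a guard $(\chi_C^0,\chi_C^1)$ for each clause $C$. Add the default $\frac{\varphi_i^\varepsilon:t}{\chi_C^1}$ whenever $x_i=\varepsilon$ satisfies $C$. Extensions correspond to the choices that release all guards, that is, to satisfying assignments. So $\mathrm{EXT}_k$ is NP-hard.

*Conflict, not tame.* It is $\Sigma_2^p$-hard to decide whether some assignment $\sigma$ to $x_1,\dots,x_m$ makes a given 3-CNF unsatisfiable. Apply Proposition 3.4 and put $\Gamma$ into $W$. Take a choice for each $x_i$ and one guard $(\chi^0,\chi^1)$, and add the defaults
$$\frac{\varphi_i^\varepsilon:t}{\gamma}\quad(\gamma\in\Gamma_i^\varepsilon),\qquad\qquad\frac{\Delta:t}{\chi^1}.$$
The choices select some $\sigma$ and produce the satisfiable set $\Gamma_\sigma$. The guard is released exactly when $\Gamma_\sigma\models\Delta$. Hence an extension exists exactly when a suitable $\sigma$ does.

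In the last two constructions, the query $t$ holds in every extension, while a further fresh variable holds in none. This reduces $\mathrm{EXT}_k$ to $\mathrm{CRED}_k$ and to the complement of $\mathrm{SKEP}_k$. ∎

*Remark.* The monotone Boolean fragments have no conflict, so Proposition 5.2 bounds their problems by NP, DP and coNP. This disagrees with the $\Delta_2^p$-completeness stated in [BMTV12] for $\mathsf S_{11}\subseteq[B]\subseteq\mathsf M$, unless NP = coNP. The reduction from SNSAT given there derives nothing when a formula of the sequence is satisfiable, so later formulae may use the wrong value for its variable.

## 6 Conclusion

We have classified implication and default reasoning for all finite-valued logics, without enumerating clones. The boundary is given by one cyclic operation. It must preserve the relations that premises define, and the relations that a long conclusion can impose many times over. If such an operation exists, every conclusion breaks into polynomially many tractable cases. If none exists, boundedly many conclusions suffice for hardness.

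Two lines of work are close to ours. Bova, Chen and Valeriote [BCV13] study implication between pp-formulae over a finite structure. There, both sides can use conjunction and existential quantification, whereas our formulae are arbitrary nestings of connectives and need have neither. Gong, Wang, Khoussainov and Bulatov [GWKB26] study CSPs whose constraints are given by word automata, and classify the Boolean case. Their setting corresponds to our premises and to Lemma 3.5. It has no counterpart of the conclusions, which account for most of our proof.

One case remains open: a logic that is not tame, has neither a disjunction nor a negation, and is given fewer than $n2^n$ conclusions. In particular, we do not prove a single-conclusion dichotomy for all finite-valued logics. Our reduction uses a separate conclusion for each tight position. A classification for $k=1$ would have to determine which positions one formula can enforce simultaneously.
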